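# Varieties of minimal codegree and Perazzo hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for all $n\ge 4$ and $d\ge 2$, the largest codimension of a non-degenerate $n$-dimensional projective variety whose dual variety has degree $d$. No assumption is made on the singularities, the dual defect or the hessian. This gives the sharp lower bound for the codegree, which for $n$-folds in $\mathbb P^N$ grows like $N^{1/\lfloor n/2\rfloor}$. In even dimension the extremal varieties are the quadrics, the duals of the full Perazzo hypersurfaces, and $\mathbb P^2\times\mathbb P^2$. In dimension at most three we prove that Segre's inequality holds for all non-degenerate varieties, as predicted by Zak.

## 1. Introduction

### 1.1. Lower bounds for the codegree

We work over $\mathbb C$. Let $Z\subsetneq\mathbb P^N$ be an irreducible, linearly non-degenerate variety of dimension $n$. Its degree is at least $N-n+1$, and the theorem of del Pezzo and Bertini describes the case of equality. The corresponding question for the *codegree* $\operatorname{codeg}(Z)$, the degree of the dual variety $\check Z$, was studied by Zak [Za].

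**1.1. Problem.** *Find the sharp lower bound for $\operatorname{codeg}(Z)$ in terms of $n$ and $N$, and describe the varieties attaining it.*

When $\check Z$ is a hypersurface with non-vanishing hessian, a theorem of B. Segre [Se] gives
$$\operatorname{codeg}(Z)\ \ge\ \frac{2(N+1)}{n+2}.\tag{1.1}$$
Zak conjectured that the hypothesis on the hessian can be dropped (see [Te, Example 6.4]). He later observed that (1.1) may fail without it (see [FL, Remark 4.2]). Sharp bounds are known for smooth curves and surfaces [Za], and Fu and Liu obtained estimates for smooth threefolds [FL, Proposition 1.8]. To our knowledge, no replacement for (1.1) in arbitrary dimension has been proposed.

### 1.2. The sharp bound

For $h\ge2$ and $d\ge 2$ put
$$\gamma(2h,d)=\binom{d-1+h}{h}-h,\qquad \gamma(2h+1,d)=\binom{d-1+h}{h}+\binom{\lfloor d/2\rfloor-1+h}{h}-h-1 .$$
Our main result answers the first part of Problem 1.1 in all dimensions $n\ge4$.

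**1.2. Theorem.** *Let $Z\subsetneq\mathbb P^N$ be an irreducible, linearly non-degenerate variety of dimension $n\ge4$ and codegree $d$. Then*
$$N-n\le\gamma(n,d).$$
*For every $n\ge4$ and $d\ge2$, equality holds for some $Z$ whose dual is a hypersurface.*

Thus, for fixed $n$, the least codegree has order $N^{1/\lfloor n/2\rfloor}$, whereas (1.1) is linear in $N$.

In even dimension the extremal examples are classical. Let $U=\mathbb C^{h+1}$. The *full Perazzo form* of degree $d$ (cf. [MMP, Definition 2.9]) is
$$F_{h,d}(u,G)=G(u),\qquad (u,G)\in U\oplus S^{d-1}U^* .$$
The dual of the hypersurface it defines is the $2h$-dimensional variety
$$Z_{h,d}=\{[u^{d-1}:\xi]\ \mid\ u\in U,\ \xi\in U^*,\ \xi(u)=0\}.$$

**1.3. Theorem.** *In Theorem 1.2, assume that $n=2h$ and $d\ge3$. Then equality holds if and only if $Z$ is projectively equivalent to one of the following:*

1. *the variety $Z_{h,d}$;*
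2. *the Segre variety $\mathbb P^2\times\mathbb P^2\subset\mathbb P^8$ $(n=4,\ d=3)$.*

The varieties with $d=2$ are the quadric hypersurfaces. We do not classify the extremal varieties of odd dimension.

In the remaining dimensions Zak's conjectured inequality is true, also for singular varieties.

**1.4. Theorem.** *Every irreducible, linearly non-degenerate variety $Z\subsetneq\mathbb P^N$ of dimension $n\le3$ satisfies* (1.1).

### 1.3. Pseudoeffective thresholds

Let $X$ be a Fano manifold of Picard number $1$, and let $\Lambda$ be the tautological class of $\pi:\mathbb P(T_X)\to X$. For an ample divisor $L$, let $\alpha(X,L)$ be the largest $t$ such that $\Lambda-t\pi^*L$ is pseudoeffective.

Fu and Liu bound this threshold by applying (1.1) to the variety of minimal rational tangents (VMRT). For this reason their general estimate [FL, Theorem 1.9(1)] carries a hypothesis on the hessian. Without that hypothesis we obtain the following.

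**1.5. Corollary.** *Assume that the VMRT of $X$ at a general point is irreducible of dimension $p$, linearly non-degenerate and not dual defective.*

1. *If $p\le3$, then $\alpha(X,-K_X)\le 1/\dim X$.*
2. *If $p\ge4$, then $\alpha(X,-K_X)\le \frac{2}{(p+2)d_0}$, where $d_0$ is the least $d\ge 2$ with $\gamma(p,d)\ge\dim X-p-1$.*

The difficulty in Theorem 1.2 is that $n$ controls the rank of the hessian matrix of $\check Z$ only along $\check Z$. Its generic rank can be arbitrarily large. We therefore work on $Z$ itself. We degenerate $Z$ to a system of polynomials fixed by a Borel subgroup of $SO_n$, which keeps the dual variety a hypersurface. We then attach weights to the variables by computing the discriminants of certain triangular subsystems. These weights allow us to encode all but $h+1$ elements of a basis of the system as distinct monomials of degree less than $d$ in $h=\lfloor n/2\rfloor$ variables. For odd $n$ this is done separately for each power of the remaining variable.

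Several ingredients come from earlier work.

- The first limit is the system of fundamental forms, whose model is an Euler-symmetric variety in the sense of Fu and Hwang [FH].
- Borel's fixed point theorem is used as in the treatment of spaces of nilpotent matrices by Draisma, Kraft and Kuttler [DKK].
- The tangent space computation behind Theorem 1.3 follows the method of Landsberg, Manivel and Ressayre [LMR]. They also found the degeneration of the $3\times3$ determinant to $F_{2,3}$.

Section 2 constructs the degeneration, and Section 3 computes the discriminants we need. Theorems 1.2 and 1.4 and Corollary 1.5 are proved in Section 4, and Theorem 1.3 in Section 5.

## 2. Linear systems and their degenerations

### 2.1. The codegree of a system

A *system* is a finite-dimensional space $V$ of polynomials in $z_1,\dots,z_n$, or of germs at $0$ of holomorphic algebraic functions, which strictly contains $\mathrm{Aff}=\langle 1,z_1,\dots,z_n\rangle$. An element $f\in V$ is *singular* if $f$ and $df$ have a common zero. Let $\Delta(V)\subset V$ be the Zariski closure of the set of singular elements.

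The singular elements are the functions
$$g-g(p)-\sum_i\partial_ig(p)\,(z_i-p_i),\tag{2.1}$$
where $p$ is a point and $g$ runs through a complement of $\mathrm{Aff}$ in $V$. Hence $\Delta(V)$ is a proper irreducible cone. Differentiating (2.1) shows that it is a hypersurface if and only if some $g\in V$ has a non-degenerate hessian matrix at some point.

Let $\delta(V)$ be the least degree of a non-zero form vanishing on $\Delta(V)$. If $\Delta(V)$ is a hypersurface, we write $F_V$ for its equation, which has degree $\delta(V)$.

Near a general point, $Z$ is a graph over $n$ affine coordinates. The affine linear functions then restrict to a system $V_Z$ of dimension $N+1$, and $\Delta(V_Z)$ is the cone over $\check Z$.

We call $V_0$ a *degeneration* of $V$ if it is a limit of systems obtained from $V$ by affine changes of variables. Here a limit means that bases of complements of $\mathrm{Aff}$ converge coefficientwise to such a basis for $V_0$.

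**2.1. Lemma.**

1. *If $W\subset V$ are systems, then $\delta(W)\le\delta(V)$.*
2. *If $V_0$ is a degeneration of $V$, then $\delta(V_0)\le\delta(V)$. If equality holds and $\Delta(V)$, $\Delta(V_0)$ are hypersurfaces, then $F_{V_0}$ lies in the closure of the $GL$-orbit of $F_V$.*

*Proof.* For (1) we may assume that $W=\{\ell=0\}$ is a hyperplane in $V$. By (2.1), $\ell$ does not vanish identically on $\Delta(V)$. So a form of least degree vanishing on $\Delta(V)$ is not divisible by $\ell$. Its restriction to $W$ is non-zero and vanishes on $\Delta(W)$.

For (2), the vanishing of a form on the family (2.1) is a set of linear conditions on the form. Their coefficients are polynomials in the Taylor coefficients of the chosen basis. Take a form of degree $\delta(V)$ vanishing on $\Delta(V)$, transport it to the approximating systems, and normalize it. Any limit is a non-zero form vanishing on $\Delta(V_0)$. Both assertions follow. $\square$

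### 2.2. Borel fixed systems

Write $n=2h$ or $n=2h+1$. Name the variables $u_1,\dots,u_h,v_1,\dots,v_h$, with one more variable $y$ if $n$ is odd. Terms involving $y$ are always to be omitted for even $n$. Put
$$q=u_1v_1+\dots+u_hv_h+y^2 .$$

Let $B$ be the connected solvable group generated by the translations, the homotheties, and the Borel subgroup of $SO(q)$ which is triangular for the ordered basis $u_1,\dots,u_h,y,v_h,\dots,v_1$. Its Lie algebra contains all partial derivatives, as well as the derivations
$$u_r\,\partial_z-z^*\,\partial_{v_r},\qquad z\in\{u_s,v_s\mid s>r\}\cup\{y\},\quad z^*=\partial_zq.\tag{2.2}$$

A polynomial system $V$ is *Borel fixed* if it contains $q$ and is stable under $B$. We denote by $A$ its set of leading monomials for the lexicographic order with
$$v_1>\dots>v_h>y>u_1>\dots>u_h .$$
Thus $|A|=\dim V$. A monomial is *reduced* if it is not divisible by any $u_sv_s$.

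**2.2. Definition.** Let $n\ge2$. A Borel fixed system $V$ is of *type I* if $v_1$ and $u_1v_1$ are the only elements of $A$ divisible by $v_1$. It is of *type II* if, for every variable $z\ne v_1$, it contains $u_1z$ and is stable under $z\,\partial_{v_1}$.

We say that $A$ *admits the move* $z\to z'$ if $\mu z'/z\in A$ for every $\mu\in A$ divisible by $z$.

**2.3. Lemma.** *Let $V$ be Borel fixed.*

1. *$A$ is closed under taking divisors.*
2. *$A$ admits the moves $u_s\to u_r$ and $v_s\to u_r$ for $r<s$, and $y\to u_r$ for all $r$. In type II it also admits $v_1\to z$ for every variable $z$.*
3. *Every reduced monomial of $A$ belongs to $V$.*

*Proof.* Let $\mu$ be the leading monomial of $f\in V$. Statement (1) follows by differentiating $f$.

Suppose that $z$ divides $\mu$, and apply (2.2) to $f$. Since $u_rv_r>zz^*$, the result has leading monomial $\mu u_r/z$. In type II, apply $z\,\partial_{v_1}$ as well. This proves (2).

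For (3), choose $f$ to be an eigenvector of the diagonal torus of $B$. If $\mu$ is reduced, any other monomial with the same weight and degree arises from $\mu$ by replacing factors $y^2$ with products $u_sv_s$. Such a monomial is larger than $\mu$. So $f$ is a multiple of $\mu$. $\square$

**2.4. Proposition.** *Let $Z$ have codegree $d$, and assume that $\check Z=\{F=0\}$ is a hypersurface. Then there is a Borel fixed system $V$ with $\dim V=N+1$ and $\delta(V)\le d$, which is of type I or II if $n\ge2$. If $\delta(V)=d$, then $F_V$ lies in the closure of the $GL$-orbit of $F$.*

*Proof.* We construct $V$ by successive degenerations, each containing $q$, and apply Lemma 2.1.

Choose a basis $g_k$ of the space of elements of $V_Z$ of order at least $2$ whose initial forms are linearly independent. As $\check Z$ is a hypersurface, we may arrange that $g_1$ has initial form $q$. Passing to the limit of $t^{-\operatorname{ord}g_k}g_k(tz)$ as $t\to0$ gives a polynomial system containing $q$.

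The group $B$ preserves $\mathrm{Aff}+\mathbb Cq$. By Borel's fixed point theorem, the closure of the $B$-orbit of this system in a Grassmannian contains a Borel fixed system $V$. Assume that $n\ge2$ and that $V$ is not of type I.

**Claim.** *After interchanging $u_1$ and $v_1$ if necessary when $n=2$, we have $u_1z\in V$ for every variable $z\ne v_1$.*

*Proof of Claim.* Call the variables other than $u_1,v_1$ *inner*. By Lemma 2.3(1), $A$ contains $u_1^2v_1$, or $v_1^2$, or $v_1z$ with $z$ inner. For $n=2$ it follows that $u_1^2$ or $v_1^2$ lies in $V$, and we are done.

Let $n\ge3$. For a vector $a$ in the inner coordinate space, put $a^*=\partial_aq$ and $D_a=u_1\partial_a-a^*\partial_{v_1}$. These derivations preserve $V$.

Suppose first that $u_1^2v_1\in A$. Then $V$ contains a torus eigenvector $f=u_1^2v_1+u_1g$, where $g$ is a quadratic form in the inner variables. The claim follows from
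$$\partial_{v_1}f=u_1^2,\qquad \partial_af-\tfrac12\partial_{u_1}D_af=u_1a^*.$$

In the other two cases, $V$ contains $v_1\ell$ for a non-zero linear form $\ell$ in the inner variables, because $D_a(v_1^2)=-2v_1a^*$. We have
$$D_a^2(v_1\ell)=-2u_1\bigl(q(a)\,\ell+\ell(a)\,a^*\bigr).$$
Let $b$ be an inner vector annihilated by all the forms in parentheses. Then $\ell(b)\,q+\ell\,b^*=0$ on the inner space. Evaluating this identity at $b$, and differentiating it along $b$, gives
$$\ell(b)\,q(b)=0,\qquad \ell(b)\,b^*+q(b)\,\ell=0 .$$
These equations force $\ell(b)=0$. Hence $\ell\,b^*=0$, and so $b=0$. Therefore $u_1z\in V$ for all inner $z$. Applying a suitable $D_a$ gives $u_1^2\in V$, which proves the claim.

Now let $B'$ be generated by $B$ and the flows of the $z\,\partial_{v_1}$ with $z\neq v_1$. This group is connected, and it is solvable because its linear part is triangular. It preserves the subspace
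$$\mathrm{Aff}+\mathbb Cq+\langle u_1z\mid z\ne v_1\rangle\subset V .$$
A fixed point in the closure of $B'\cdot V$ is thus a system of type II. $\square$

## 3. Two families of discriminants

### 3.1. Triangular systems

Let $h\ge1$. A finite set $S$ of monomials is *triangular* if it contains all the variables, is closed under taking divisors, and consists of monomials of the two forms
$$y^ju^a\qquad\text{and}\qquad v_su_1^{a_1}\cdots u_{s-1}^{a_{s-1}}.$$
Writing $w\cdot a=\sum_r w_ra_r$, define recursively
$$w_s=1+\max\{w\cdot a\mid v_su^a\in S\},\qquad e_j=1+\max\{w\cdot a\mid y^ju^a\in S\}.$$
Let $J$ be the largest exponent of $y$ in $S$, and put $e_j=0$ for $j>J$. Then $w_1=1$ and $e_0\ge e_1\ge\cdots$.

**3.1. Proposition.** *Let $W$ be spanned by $q$ and a triangular set $S$. If $J\le1$, then $\delta(W)=\max(e_0,2e_1)$. If $J\ge2$, then*
$$\delta(W)\ge 2e_1\qquad\text{and}\qquad\delta(W)\ge e_0+2(e_2+\dots+e_{J-1})+e_J .$$

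*Proof.* Write the general element of $W$ as
$$f=\lambda q+\sum_sv_s\varphi_s(u_1,\dots,u_{s-1})+\sum_jy^jg_j(u).$$
We work on the open set $\lambda\neq0$, which meets $\Delta(W)$.

The equations $\partial_{v_s}f=0$ have a unique solution $u=\tilde u$, given recursively by $\tilde u_s=-\varphi_s(\tilde u)/\lambda$. The equations $\partial_{u_s}f=0$ then determine $v_h,\dots,v_1$ in turn. So for even $n$, the element $f$ is singular if and only if $p_0:=g_0(\tilde u)$ vanishes. For odd $n$, it is singular if and only if
$$p(y)=\sum_jp_jy^j:=\lambda y^2+\sum_jg_j(\tilde u)y^j$$
has a multiple root.

Let $R=p_0$ in the even case. In the odd case let $R$ be the discriminant of $p$, viewed as a polynomial of degree $\max(J,2)$. The functions $p_0,\dots,p_J$ can replace the constant terms of $g_0,\dots,g_J$ as coordinates on $\{\lambda\ne0\}$. Hence $R$ is irreducible there. It follows that $F_W=\lambda^kR$, where $k$ is the order of the pole of $R$ along $\lambda=0$.

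The coefficients of the $\varphi_s$ and the $g_j$ are independent indeterminates. By induction, $\tilde u_s$ is homogeneous of degree $0$ and has a pole of order $w_s$. Consequently $p_j$ is homogeneous of degree $1$ and has a pole of order $e_j-1$. This includes the case $J=1$, where $p_2=\lambda$ and $e_2=0$.

For $j\le J$, the leading Laurent coefficient of $p_j$ is a non-zero linear form in the coefficients of $g_j$, over the ring generated by those of the $\varphi_s$. These leading coefficients are therefore algebraically independent. So the leading terms of distinct monomials $\prod p_j^{m_j}$ of $R$ cannot cancel, and
$$\delta(W)=\max\sum_jm_je_j,$$
the maximum being taken over these monomials.

For $J=0$ we have $R=p_0$, and for $J=1,2$ we have $R=p_1^2-4p_0p_2$. For $J\ge3$, the discriminant contains the monomials
$$p_1^2p_2^2\cdots p_{J-1}^2\qquad\text{and}\qquad p_0\,p_2^3\,p_3^2\cdots p_{J-1}^2$$
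by [GKZ, Chapter 12, Theorem 2.2]. As $e_2\ge e_J$, the proposition follows. $\square$

Given a Borel fixed system $V$, let $S$ consist of all monomials of $A$ having one of the two forms above. They are reduced, so $S\subset V$. From now on, $w_s$, $e_j$ and $J$ refer to this set. Lemma 2.1(1) and Proposition 3.1 give
$$e_0+\sum_{j\ge2}e_j\le\delta(V),\qquad 2e_1\le\delta(V).\tag{3.1}$$

### 3.2. Diagonal systems

**3.2. Lemma.** *Let $W$ be spanned by the powers $z_i^k$ with $0\le k\le a_i$, where all $a_i\ge2$. Then $\delta(W)=(n+1)\nu$, where $\nu=\prod_i(a_i-1)$.*

*Proof.* Write $f=x_0+\sum_i\varphi_i(z_i)$ with $\varphi_i(0)=0$, and let $c_i$ be the coefficient of $z_i^{a_i}$. Let $R$ be the product of the $\nu$ critical values of $f$. It is homogeneous of degree $\nu$ and regular where $\prod c_i\neq0$. There it vanishes exactly on the singular elements.

The gradient of a critical value with respect to the linear coefficients of $f$ is the corresponding critical point. So the critical values are generically distinct, and $R$ is square-free.

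Let $c_i\to0$, the other coefficients being general. Exactly one critical value of $\varphi_i$ is unbounded, and it has order $c_i^{1-a_i}$. It enters $\nu/(a_i-1)$ factors of $R$. Thus $R$ has a pole of order $\nu$ along $c_i=0$, and $F_W=R\prod c_i^{\nu}$. $\square$

## 4. Counting monomials and proof of Theorems 1.2 and 1.4

In Subsections 4.1 and 4.2, $V$ is a system of type I or II with $\delta(V)\le d$. Note that $d\ge2$.

### 4.1. Dimension at least four

Let $h\ge2$. Let $P(e)=\binom{e-1+h}{h}$ be the number of monomials of degree less than $e$ in new variables $t_1,\dots,t_h$. The function $P$ is convex on $\mathbb N$ and $P(0)=0$, so $P(e)+P(e')\le P(e+e')$.

**4.1. Proposition.** *We have $|A|\le\sum_jP(e_j)+h+1$. Consequently $\dim V\le\gamma(n,d)+n+1$.*

*Proof.* The second assertion follows from the first and (3.1).

Put $w=w_2$. In type II we have $u_1v_2\in A$, so $w\ge2$. We call the following $h+1$ monomials *exceptional*:

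- in type I, $\ v_1,\ u_1v_1$, and $v_s^{w_s}$ for $2\le s\le h$;
- in type II, $\ v_2^{w},\ v_1v_2^{w-1},\ u_1^{w-1}v_2$, and $v_s^{w_s}$ for $3\le s\le h$.

Let $A_j$ be the set of non-exceptional monomials of $A$ in which $y$ has exponent $j$. We shall inject $A_j$ into the set of monomials in $t$ of degree less than $e_j$. Consider the substitution
$$\theta:\quad y\mapsto1,\qquad u_s\mapsto t_s^{w_s},\qquad v_s\mapsto t_s\ \ (s\ge2),\qquad v_1\mapsto t_1^{w-1}t_2 .$$

Let $\mu=y^ju^av^b\in A_j$. In type I we have $b_1=0$. Apply to $\mu$ the moves $v_s\to u_1$ for $s\ge2$ and, in type II, the move $v_1\to u_2$. We obtain a monomial $y^ju^{a'}\in A$ with $w\cdot a'=\deg\theta(\mu)$. Hence
$$\deg\theta(\mu)<e_j.\tag{4.1}$$

Next, for $s\ge2$,
$$b_s+b_1\ge1\quad\Longrightarrow\quad\deg\mu\le w_s.\tag{4.2}$$
To see this, keep one factor $v_s$, or move one factor $v_1$ to $v_s$, and move all the other factors to $u_1$. This shows that $v_su_1^{\deg\mu-1}\in A$.

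As $\mu\neq v_s^{w_s}$, (4.2) gives $b_s<w_s$ for all $s\ge2$.

*Type I.* The exponent of $t_1$ in $\theta(\mu)$ is $a_1$. For $s\ge2$, the exponent of $t_s$ is $w_sa_s+b_s$ with $0\le b_s<w_s$. So $\theta$ is injective on $A_j$.

*Type II.* As in type I, $\theta(\mu)$ determines $a_s$ and $b_s$ for $s\ge3$. Put $\beta=b_1+b_2$. The exponents of $t_1$ and $t_2$ in $\theta(\mu)$ are
$$a_1+(w-1)b_1\qquad\text{and}\qquad wa_2+\beta .$$
By (4.2), $\beta\le w$.

Consider first the monomials with $\beta<w$. The exponent of $t_2$ determines $a_2$ and $\beta$.

- If $\beta=0$, the exponent of $t_1$ is $a_1$.
- If $\beta\ge1$ and $a_1\le w-2$, the exponent of $t_1$ determines $a_1$ and $b_1$. When $\beta=1$ this exponent is at most $2w-3$.
- By (4.2), the only other non-exceptional monomial is $u_1^{w-1}v_1$. Its image is $t_1^{2w-2}t_2$.

So $\theta$ is injective on the monomials of $A_j$ with $\beta<w$.

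If $\beta=w$, then (4.2) gives $\mu=v_1^kv_2^{w-k}$, and $k\ge2$ because $\mu$ is not exceptional. For these monomials we redefine
$$\theta(v_1^kv_2^{w-k})=t_1^{(w-1)(k+1)}t_2 .$$
The degree is still $wk+w-k$, so (4.1) remains true. The new images are pairwise distinct. They differ from all previous images because $(w-1)(k+1)>2w-2$. Thus the modified map $\theta$ is injective on $A_j$. $\square$

### 4.2. Dimension two and three

**4.2. Proposition.** *If $n\in\{2,3\}$, then $|A|\le d(n+2)/2$.*

*Proof.* Write $u=u_1$ and $v=v_1$. There are $\sum_je_j$ monomials of $A$ not divisible by $v$. In type I, (3.1) gives $|A|\le d+2$ for $n=2$ and $|A|\le 3d/2+2$ for $n=3$, which suffices.

Assume that $V$ is of type II. Let $a_1\ge\dots\ge a_n$ be the largest exponents of the pure powers of $u,v$ (respectively $u,y,v$) in $A$.

*Case $a_n=1$.* For $n=2$ we have $|A|\le2e_0\le2d$. For $n=3$, the move $v\to y$ gives
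$$|A|\le e_0+2\sum_{j\ge1}e_j .$$
By Proposition 3.1 this is at most $2d$ if $J=1$. If $J\ge2$, it is at most $2d+e_J\le2d+e_1\le5d/2$.

*Case $a_n\ge2$.* Pure powers are reduced, so Lemma 3.2 gives $d\ge(n+1)\nu$ with $\nu=\prod(a_i-1)$.

For $n=2$, every $u^iv^k\in A$ satisfies $k\le a_2$ and $i+k\le a_1$. Hence
$$|A|\le(a_2+1)(a_1+1-a_2/2)\le(a_2+1)a_1\le6\nu\le2d .$$

For $n=3$, every $u^iy^jv^k\in A$ satisfies $k\le a_3$, $j+k\le a_2$ and $i+j+k\le a_1$. If $a_2=2$, this gives $|A|\le6a_1-2\le10\nu$. If $a_2\ge3$, it gives
$$|A|\le(a_1+1)(a_3+1)(a_2+1-a_3/2)\le(a_1+1)\,a_2\,(a_3+1)\le9\nu .$$
In both cases $|A|\le10\nu\le5d/2$. $\square$

### 4.3. Proof of Theorems 1.2 and 1.4

We use the following standard fact (see [GKZ, Chapter 1] and [Te]). If $Z$ has dual defect $k>0$, the dual of a general hyperplane section is the projection of $\check Z$ from a general point. As $\check Z$ has codimension at least $2$, this projection preserves the degree.

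Since $Z$ is not linear, $k<n$. Cutting with $k$ general hyperplanes therefore gives an irreducible non-degenerate variety $Z'$ of dimension $m=n-k\ge1$ whose dual is a hypersurface. It has the same codimension and the same codegree $d\ge2$ as $Z$.

*Proof of Theorem 1.4.* The inequality (1.1) can be written as
$$N-n\le\tfrac12(d-2)n+d-1.\tag{4.3}$$
The right-hand side is non-decreasing in $n$, so we may replace $Z$ by $Z'$. For $n=2,3$, apply Propositions 2.4 and 4.2. For $n=1$, the Borel fixed system consists of all polynomials of degree at most $N$. Then Lemma 3.2 gives $d\ge2N-2\ge2(N+1)/3$. $\square$

*Proof of Theorem 1.2.* Clearly $\gamma(2h,d)\le\gamma(2h+1,d)$. Moreover,
$$\gamma(2h+2,d)-\gamma(2h+1,d)=\binom{d-1+h}{h+1}-\binom{\lfloor d/2\rfloor-1+h}{h}\ge0,\tag{4.4}$$
$$\gamma(4,d)-\bigl(\tfrac52d-4\bigr)=\tfrac12(d-2)^2\ge0.\tag{4.5}$$
Both inequalities are strict for $d\ge3$.

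If $m\ge4$, Propositions 2.4 and 4.1 applied to $Z'$ give $N-n\le\gamma(m,d)\le\gamma(n,d)$. If $m\le3$, then (4.3) for $Z'$ gives $N-n\le\frac52d-4\le\gamma(n,d)$.

For sharpness, consider the triangular set
$$S=\{u^a\mid |a|<d\}\cup\{v_1,\dots,v_h\}\cup\{yu^a\mid |a|<\lfloor d/2\rfloor\}.$$
Let $W_{n,d}$ be the system spanned by $S$ and $q$. It has dimension $\gamma(n,d)+n+1$. Here all $w_s=1$, $e_0=d$ and $2e_1\le d$. So $\delta(W_{n,d})=d$ by Proposition 3.1. The closure of the image of $\mathbb C^n$ under this linear system is the required variety. $\square$

*Proof of Corollary 1.5.* We may assume that $T_X$ is big, since otherwise $\alpha(X,-K_X)\le 0$. Let $H$ be the ample generator of $\operatorname{Pic}(X)$, let $C$ be a curve of the given minimal family, and let $d$ be the codegree of the VMRT.

By [FL, Theorem 3.4], $\alpha(X,H)=b/d$ for an integer $b$ with $b\,(H\cdot C)\le2$. Since $-K_X\cdot C=p+2$, we get
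$$\alpha(X,-K_X)\le \frac{2}{(p+2)d}.$$
Now apply Theorems 1.4 and 1.2 with $N=\dim X-1$. $\square$

## 5. Perazzo hypersurfaces and proof of Theorem 1.3

Throughout this section $n=2h\ge4$ and $d\ge3$. In the notation of the proof of Proposition 3.1, the equation of $\Delta(W_{n,d})$ is $\lambda^{d-1}g_0(-\varphi/\lambda)$. This is the form $F_{h,d}$.

### 5.1. Extremal Borel fixed systems

**5.1. Proposition.** *Let $V$ be of type I or II, with $\delta(V)\le d$ and $\dim V=P(d)+h+1$. Then $V=W_{n,d}$, up to interchanging $u_h$ and $v_h$.*

*Proof.* Equality holds in the proof of Proposition 4.1. Hence $e_0=d$, all exceptional monomials lie in $A$, and every monomial in $t$ of degree less than $d$ lies in $\theta(A_0)$. Considering $t_1^{d-1}$, we find $u_1^{d-1}\in A$.

*Type II.* Suppose that $v_1^2\in A$. Then $V$ contains the squares of all the variables. Lemma 3.2 gives $d\ge(n+1)(d-2)\ge5(d-2)$, which is impossible.

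So $v_1^2\notin A$, and $\theta$ was not modified. As $t_1^{d-2}t_2\in\theta(A_0)$, we get $d-2\le2w-2$.

On the other hand, $V$ contains $v_2^w$. It also contains $u_1^{w-1}u_2$, which arises from $v_1v_2^{w-1}$ by moves. Interchange $u_2$ and $v_2$, and apply Proposition 3.1 to the set formed by the variables and the divisors of these two monomials. This gives $d\ge w^2+1>2w$, a contradiction.

*Type I.* If all $w_s=1$, then $A_0$ consists of all monomials in $u$ of degree less than $d$. Hence $V\supset W_{n,d}$, and the dimensions agree.

Suppose that $w_s\ge2$ for some $s$. The preimage of $t_1^{d-2}t_s$ is $u_1^{d-2}v_s$, so $w_s\ge d-1$. Since $e_0=d$, it follows that $u_1u_s\notin V$, whereas $u_1v_s\in V$. If $s<h$, the derivations (2.2) give
$$(u_s\partial_{v_h}-u_h\partial_{v_s})(u_s\partial_{u_h}-v_h\partial_{v_s})(u_1v_s)=-u_1u_s\in V,$$
a contradiction. Hence $s=h$.

As $v_h^{w_h}\in A$, Lemma 2.3 shows that $V$ contains all monomials of degree less than $d$ in $u_1,\dots,u_{h-1},v_h$. We conclude as before. $\square$

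### 5.2. Deformations of the Perazzo form

Put $E=S^{d-1}U^*$ and $F_0=F_{h,d}$. In the space of forms of degree $d$ on $U\oplus E$, consider the irreducible forms whose zero locus has a dual of dimension at most $n$. Let $\mathcal D$ be the closure of this set, with its reduced structure.

Recall the Segre–Katz formula (see [LMR, §2.1]). At a general point of an irreducible hypersurface, the rank of the hessian matrix of its equation equals the dimension of the dual variety plus $2$.

**5.2. Proposition.** *If $(h,d)\ne(2,3)$, the Zariski tangent space $T_{F_0}\mathcal D$ equals $\mathfrak{gl}(U\oplus E)\cdot F_0$. If $(h,d)=(2,3)$, it is contained in $\mathfrak{gl}(U\oplus E)\cdot F_0+\mathbb C\det G$.*

*Proof.* Let $\Pi\in T_{F_0}\mathcal D$. Take $x=(u,G)$ with $u\ne0$ and $G(u)=0$. This is a smooth point of $\{F_0=0\}$. The hessian matrix of $F_0$ at $x$ has rank $n+2$, and its kernel is
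$$K_u=\{G'\in E\mid dG'(u)=0\}.$$

Near $(F_0,x)$ the universal hypersurface is smooth over $\mathcal D$, hence reduced. By the Segre–Katz formula, the minors of size $n+3$ of the hessian matrix vanish on it. Lift $\Pi$ to a tangent vector $(\Pi,\dot x)$ and differentiate these minors. We find that
$$\operatorname{Hess}\Pi(x)+\partial_{\dot x}\operatorname{Hess}F_0$$
vanishes as a quadratic form on $K_u$. The second term is zero there, because $F_0$ is linear in $G$. Therefore
$$\partial_{G'}^2\Pi(u,G)=0\qquad\text{whenever } u\neq 0,\ G(u)=0,\ G'\in K_u.\tag{5.1}$$

Condition (5.1) is invariant under $GL(U)$ and under scaling $G$. So it suffices to study its solutions of degree $k$ in $G$ and degree $d-k$ in $u$.

*Case $k\le1$.* The derivatives of $F_0$ with respect to $G$ span all forms of degree $d-1$ in $u$. Hence $\Pi\in\mathfrak{gl}\cdot F_0$.

*Case $k=2$.* On $\mathbb P^h$, let $\mathcal T\subset E^*\otimes\mathcal O$ be the subbundle with fibres $K_u^\perp$. It is isomorphic to $U\otimes\mathcal O(2-d)$, and is spanned by the functionals $G\mapsto\partial_iG(u)$. By (5.1), $\Pi$ is a section of $(\mathcal T\cdot E^*)(d-2)\subset S^2E^*\otimes\mathcal O(d-2)$. Consider the exact sequence
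$$0\to\wedge^2\mathcal T\to\mathcal T\otimes E^*\to\mathcal T\cdot E^*\to0 .$$
The first term is a sum of line bundles, so its twists have no $H^1$, as $h\ge2$. Thus $\Pi=\sum_i\ell_i(G)\,\partial_{u_i}F_0$ with $\ell_i\in E^*$. Again $\Pi\in\mathfrak{gl}\cdot F_0$.

*Case $k\ge3$.* Let $M$ be an irreducible $GL(U)$-module of solutions. Use coordinates $u_0,\dots,u_h$ on $U$, and put $o=(1,0,\dots,0)$. Consider the restriction map
$$\rho:\ \Pi\longmapsto\Pi(o,\cdot)|_{\{G(o)=0\}} .$$
It is non-zero on $M$. Otherwise, by equivariance, the elements of $M$ would vanish on $\{F_0=0\}$ and so be multiples of $F_0$.

The kernel of $\rho$ is stable under the upper triangular Borel subgroup, which fixes the line $\mathbb Co$. A lowest weight vector $\Pi$ generates $M$ under this subgroup. Hence $\rho(\Pi)\ne0$.

Let $\omega_0\le\dots\le\omega_h$ be the weight of $\Pi$. The coefficient $G_m$ of $u^m$ in $G$ has weight $m$, and $u_i$ has as weight the negative of the $i$-th unit vector. Thus
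$$\sum_i\omega_i=k(d-1)-(d-k)=(k-1)d .$$
By (5.1), every monomial of $\rho(\Pi)$ has at least $k-1$ factors $G_m$ with $m_0=d-2$. Hence
$$\omega_0\ge(k-1)(d-2)-(d-k)=(k-2)(d-1).$$
It follows that
$$h+1\le\frac{k-1}{k-2}\cdot\frac d{d-1}\le3 .$$
So $h=2$, $k=d=3$ and $\omega=(2,2,2)$. Then $\Pi$ is a cubic $SL_3$-invariant of the ternary quadratic form $G$, that is, a multiple of $\det G$. $\square$

### 5.3. Proof of Theorem 1.3

We have seen that $Z_{h,d}$ attains the bound. So does $\mathbb P^2\times\mathbb P^2$, since its dual is defined by the $3\times3$ determinant $\det_3$ and $\gamma(4,3)=4$.

Conversely, let $Z$ attain the bound. The inequalities (4.4) and (4.5) are strict, so the proof of Theorem 1.2 shows that $\check Z$ is a hypersurface $\{F=0\}$. By Propositions 2.4 and 5.1,
$$F_0\in\overline{GL\cdot F}\subset\mathcal D .$$

If $(h,d)\ne(2,3)$, Proposition 5.2 gives $\dim GL\cdot F\le\dim GL\cdot F_0$. Hence the two orbits coincide, and $Z\simeq Z_{h,d}$ by biduality.

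Let $(h,d)=(2,3)$. What we have just shown applies to $\det_3$, so $F_0\in\overline{GL\cdot\det_3}$. These two forms are not equivalent, because the hessian of $F_0$ vanishes and that of $\det_3$ does not. By Proposition 5.2,
$$\dim GL\cdot{\det}_3\ \ge\ \dim GL\cdot F_0+1\ \ge\ \dim T_{F_0}\mathcal D .$$
So $\mathcal D$ is smooth at $F_0$, and its unique component through $F_0$ is $\overline{GL\cdot\det_3}$.

If $F$ is not equivalent to $F_0$, its orbit has the dimension of this component. It therefore equals $GL\cdot\det_3$, and $Z\simeq\mathbb P^2\times\mathbb P^2$. $\square$
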